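\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\dal}{\square}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\left\langle #1 \right\rangle}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Optimal decay estimates of tangential derivatives]{%
Optimal decay estimates of tangential derivatives to the light cone
for the wave equation in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal pointwise bound for $(\pa_t+\pa_r)u$, where $u$
solves a wave equation whose source is controlled in a weighted
$L^\infty$ norm involving only translations and rotations. In three
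space dimensions we remove the logarithmic loss and the restriction on
the decay exponent from an estimate of Katayama and Kubo, and we lower
the number of derivatives of the source from two to one. More generally,
in every dimension $n\ge 2$ and for every weight that is stable under
unit translations and bounded dilations, we prove matching upper and
lower bounds at every point. We also show that $[n/2]$ derivatives are
necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

For systems of wave equations with quadratic nonlinearity in three space
dimensions, the long time behavior of small solutions depends on the
algebraic form of the quadratic terms. Klainerman~\cite{Kla86} and
Christodoulou~\cite{Chr86} obtained global solutions under the null
condition, which requires these terms to be built from the null forms
$$
Q_0(u,v)=(\pa_t u)(\pa_t v)-\nabla_x u\cdot\nabla_x v,\qquad
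Q_{ij}(u,v)=(\pa_i u)(\pa_j v)-(\pa_j u)(\pa_i v),
$$
where $0\le i<j\le 3$ and $\pa_0=\pa_t$. For $x\in\R^n\setminus\{0\}$ put
$r=|x|$ and $\omega=x/r$, and introduce the derivatives tangential to the
light cone,
$$
T_j=\omega_j\pa_t+\pa_j\quad(1\le j\le n),\qquad
D_+=\sum_{j=1}^n\omega_jT_j=\pa_t+\pa_r .
$$
With $|Tu|=\sum_j|T_ju|$, each null form is bounded by a multiple of
$|Tu||\pa v|+|\pa u||Tv|$. To exploit the null condition, one therefore
has to know how fast $Tu$ decays.

In Klainerman's method this information comes from the Lorentz boosts
and the scaling operator. The former are not available when several
propagation speeds are present, and the latter is inconvenient in the
presence of an obstacle. Alinhac's weighted energy
inequality~\cite{Ali04} gives a gain for $Tu$ without these fields, in an
integrated form. A pointwise gain was found by Katayama and
Kubo~\cite[Theorem~2.1]{KK}, who used only the translations and the
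rotations $\Omega_{ij}=x_i\pa_j-x_j\pa_i$. Let $n=3$, and let $u$ solve
$\dal u=(\pa_t^2-\Delta)u=G$ with zero data. Suppose that $G$ and its
derivatives of order at most \emph{two} with respect to these fields are
bounded by $r^{-1}\jb{t+r}^{-\kappa}w^{-1-\mu}$. Here
$\jb{\cdot}=\sqrt{1+|\cdot|^2}$, $\mu>0$, and $w$, defined in
section~\ref{sec2}, measures the distance to the time axis and to a
finite family of cones. They proved that
\begin{equation}\label{KKest}
|D_+u(t,x)|\le \frac{C\log(2+t+r)}{\jb{r}\jb{t+r}\jb{t-r}^{\kappa-1}}
\qquad\text{if } 1\le\kappa\le 2,
\end{equation}
and that the logarithm can be dropped if $1<\kappa<2$ and $r>\delta t$
with a fixed $\delta>0$. They also treated the homogeneous equation.

Their argument, whose idea is due to John~\cite{Joh83}, is to integrate
\begin{equation}\label{transport}
(\pa_t-\pa_r)D_+(ru)=rG+\frac1r\sum_{i<j}\Omega_{ij}^2u
\end{equation}
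along incoming rays. The two derivatives, the logarithm and the condition
$\kappa\le2$ all come from taking the absolute value of the last term.
The same logarithm and the same range appear in the version for exterior
domains~\cite[Theorem~4.4]{KKext}. Integration along incoming rays is
also the tool in recent work in two space dimensions; see Hou, Yin and
Yuan~\cite[section~7.1]{HYY}. To our knowledge, the optimal form of
\eqref{KKest} has not been determined before.

The purpose of this paper is to find it. We show that one derivative is
enough, that every real $\kappa$ is allowed, and that there is no
logarithm unless $\kappa=1$, in which case we identify the correct one.
These facts follow from a two-sided estimate for the best possible bound
on $D_+u(t,x)$, valid in all dimensions and for a general class of
weights.

We do not use \eqref{transport}. We write the solution as an integral of
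angular means of the source, as in John~\cite{Joh79},
Kovalyov~\cite{Kov87}, Yokoyama~\cite{Yok00}, and Kubota and
Yokoyama~\cite{KY01} (for radial data in higher dimensions, see
Karageorgis~\cite{Kar05} and the references there). These means depend on
$(t,r)$ only through a cross ratio $z$ of four null coordinates. We find
that $D_+z$ contains the factor $(1-z)/r$. This factor supplies the extra
decay, and it also cancels the singularity which the differentiated
kernel has at $z=1$.

\section{The Main Results}\label{sec2}

Let $n\ge2$ and $p=(n-1)/2$. We take the propagation speed to be $1$; a
general speed is reduced to this case by rescaling $t$. All sources and
data are smooth. We denote by $U[G]$ the solution of $\dal u=G$ in
$(0,\infty)\times\R^n$ with zero data, and by $U^*[\phi,\psi]$ the
solution of $\dal u=0$ with $(u,\pa_tu)=(\phi,\psi)$ at $t=0$.

For an integer $s\ge0$, let $|v|_s$ be the sum of $|Z_1\cdots Z_jv|$ over
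all products of $j\le s$ fields taken from $\pa_0,\dots,\pa_n$ and the
rotations. Let $|v|_{\Omega,s}$ be the same sum with rotations only. Put
$$
\Lambda(t,x)=\{(\tau,y)\,;\,0\le\tau\le t,\ |y-x|\le t-\tau\},\qquad
\Lambda'(t,x)=\{y\,;\,|y-x|\le t\}.
$$
Following \cite{KK}, we fix $c_1,\dots,c_N>0$, put $c_0=0$ and
$w(t,r)=\min_{0\le j\le N}\jb{c_jt-r}$, and set, for $n=3$,
\begin{align*}
A_{\kappa,\mu,s}[G](t,x)&=\sup_{(\tau,y)\in\Lambda(t,x)}
|y|\jb{\tau+|y|}^{\kappa}w(\tau,|y|)^{1+\mu}|G(\tau,y)|_s,\\
B_{\rho,s}[\phi,\psi](t,x)&=\sup_{y\in\Lambda'(t,x)}
\jb{y}^{\rho}\bigl(|\phi(y)|_{s+1}+|\psi(y)|_s\bigr).
\end{align*}
Finally, let
$$
\Phi_\rho(t,r)=
\begin{cases}
\jb{t+r}^{-\rho}&\text{if }\rho<0,\\
\log\bigl(2+\jb{t+r}\jb{t-r}^{-1}\bigr)&\text{if }\rho=0,\\
\jb{t-r}^{-\rho}&\text{if }\rho>0.
\end{cases}
$$
Our first result is the sharp form of the theorem of Katayama and Kubo.

\begin{theorem}\label{Thm3D}
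Let $n=3$, $\kappa\in\R$ and $\mu>0$. There is a constant $C$ such that
the following holds for all $t>0$ and $x\ne0$.
\begin{enumerate}
\item[(i)] For every $G$,
\begin{equation}\label{main-i}
\frac{\jb{r}\jb{t+r}}{\Phi_{\kappa-1}(t,r)}\,|TU[G](t,x)|
\le CA_{\kappa,\mu,1}[G](t,x).
\end{equation}
\item[(ii)] For every $\phi$ and $\psi$,
\begin{equation}\label{main-ii}
\frac{\jb{r}\jb{t+r}}{\Phi_{\kappa-1}(t,r)}\,|TU^*[\phi,\psi](t,x)|
\le CB_{\kappa+1,1}[\phi,\psi](t,x).
\end{equation}
\item[(iii)] These bounds are attained, even with $D_+$ in place of $T$.
If $t\ge1$, there are data with $B_{\kappa+1,1}\le1$ for which the
left-hand side of \eqref{main-ii} is at least $1/C$. If
$t\ge\max\{1,r\}$ and one of the $c_j$ equals $1$, there is $G$ with
$A_{\kappa,\mu,1}\le1$ for which the left-hand side of \eqref{main-i} is
at least $1/C$. Moreover, \eqref{main-i} fails at every point if
$A_{\kappa,\mu,1}$ is replaced by $A_{\kappa,\mu,0}$.
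\end{enumerate}
\end{theorem}

We turn to general dimensions and weights. A positive continuous function
$W$ on $[0,\infty)^2$ is called \emph{admissible} if there is $C_0$ such
that
\begin{equation}\label{adm}
W(X')\le C_0W(X)\quad\text{whenever } |X'-X|\le1,\
\text{or } X'=\sigma X \text{ with } \tfrac12\le\sigma\le2 .
\end{equation}
For instance,
\begin{equation}\label{power}
W_{\kappa,\mu}(\tau,\lambda)=\jb{\tau+\lambda}^{-\kappa}w(\tau,\lambda)^{-1-\mu}
\end{equation}
is admissible for all real $\kappa$ and $\mu$. The best possible bound
for $D_+u$ at $(t,x)$ is
$$
\cN_s(t,x)=\sup\bigl\{|D_+U[G](t,x)|\,;\,
\jb{y}^p|G(\tau,y)|_s\le W(\tau,|y|)\text{ on }\Lambda(t,x)\bigr\}.
$$
To describe it, we put
\begin{equation}\label{defz}
z=\frac{(t-\tau)^2-(r-\lambda)^2}{4r\lambda},\qquad
K_0=\frac{1}{\jb{z}^{p}(t+2r-\tau-\lambda)} .
\end{equation}
Let $\cD$ be the set of $(\tau,\lambda)\in(0,t)\times(0,\infty)$ with
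$0<z<1$ if $n$ is odd, and with $z>0$ if $n$ is even. Define
$$
I=\int_0^tW(\tau,t+r-\tau)\,d\tau,\qquad
J=\iint_{\cD}K_0\,W(\tau,\lambda)\,d\lambda\,d\tau .
$$
We set $E[W](t,r)=r^{-p}(I+J)$ for $r\ge1$, and $E[W](t,r)=E[W](t,1)$ for
$0<r<1$.

\begin{theorem}\label{ThmGen}
Let $n\ge2$, let $W$ be admissible, and let $t>0$ and $x\ne0$.
\begin{enumerate}
\item[(i)] If $\jb{y}^p|G(\tau,y)|_{[n/2]}\le W(\tau,|y|)$ on
$\Lambda(t,x)$, then
$$
|TU[G](t,x)|\le CE[W](t,r).
$$
For $r\ge1$ it suffices to assume
$|y|^p|G(\tau,y)|_{\Omega,[n/2]}\le W(\tau,|y|)$ on $\Lambda(t,x)$.
\item[(ii)] For every integer $s\ge[n/2]$,
$$
C^{-1}E[W](t,r)\le\cN_s(t,x)\le CE[W](t,r).
$$
\item[(iii)] For every integer $s$ with $0\le s<[n/2]$, we have
$\cN_s(t,x)=\infty$.
\end{enumerate}
The constants depend only on $n$, $s$ and $C_0$.
\end{theorem}

For the weights \eqref{power} with $\mu>0$ this gives an explicit rate.
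Let $\ve_n=0$ for odd $n$ and $\ve_n=1$ for even $n$, and put
$$
\Theta_\kappa(t,r)=\frac{\Phi_{\kappa-1}(t,r)}{\jb{r}^p\jb{t+r}}
+\frac{\ve_n}{\jb{t+r}^{p+1}\jb{t-r}^{p}}
\int_0^{\max\{t-r,0\}}\jb{\beta}^{p-\kappa}d\beta .
$$

\begin{corollary}\label{Cor}
Let $n\ge2$, $\kappa\in\R$ and $\mu>0$. Then
$E[W_{\kappa,\mu}](t,r)\le C\Theta_\kappa(t,r)$ for all $t,r>0$. If one
of the $c_j$ equals $1$, then also
$\Theta_\kappa(t,r)\le CE[W_{\kappa,\mu}](t,r)$ for $t\ge\max\{1,r\}$.
\end{corollary}

{\it Remark}.
(1) Theorem~\ref{Thm3D} contains \cite[Theorem~2.1]{KK}. This is clear
for the inhomogeneous equation. The homogeneous estimate in \cite{KK}
bounds $\jb{r}\jb{t+r}\jb{t-r}^{\kappa-1}|D_+U^*[\phi,\psi]|$ by
$CB_{\kappa+\mu+1,2}$ for $1\le\kappa\le2$. Using \eqref{main-ii} with
$\kappa+\mu$ in place of $\kappa$, we gain one derivative and the factor
$\jb{t-r}^{-\mu}$.
\smallskip\\
(2) For $n=3$ and $\kappa\ge1$ it is known that
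$|U[G]|\le C\jb{t+r}^{-1}\Phi_{\kappa-1}A_{\kappa,\mu,0}[G]$ (see
\cite{KY01} and \cite[Lemma~3.2]{KK}). Thus for $r\ge1$ the derivative
$D_+$ obeys exactly the same estimate as $r^{-1}\Omega_{ij}$, although
$rD_+$ does not commute with $\dal$.
\smallskip\\
(3) Theorem~\ref{ThmGen} also gives the optimal bound for $\mu\le0$, for
arbitrary speeds $c_j$, and in the region $r>t$. For example, if $\mu=0$,
$c_1=1$ and $r=1\le t$, then $I\ge C^{-1}\jb{t}^{-\kappa}\log(2+t)$. Hence
\eqref{main-i} does not extend to $\mu=0$. Part (ii) shows in addition
that further derivatives of $G$ never improve the decay.
\smallskip\\
(4) The second term of $\Theta_\kappa$ reflects the failure of the
Huygens principle. It is dominated by the first one when $\kappa<p+1$.
\medskip

Theorem~\ref{ThmGen} is proved in sections~\ref{sec3} and~\ref{sec4}, and
the other two statements are deduced in section~\ref{sec5}. The letter
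$C$ stands for positive constants independent of $(t,x)$ and of the
functions being estimated, and $X\simeq Y$ means $C^{-1}Y\le X\le CY$.

\section{Proof of Theorem \ref{ThmGen}: the Upper Bound}\label{sec3}

Fix $t>0$ and $x=r\omega\neq0$. For $0\le\tau<t$ and $\lambda>0$ we write
$$
a=t-r,\quad b=t+r,\quad \alpha=\tau-\lambda,\quad \beta=\tau+\lambda,\quad
\gamma=\frac{a-\alpha}{b-\alpha}.
$$
Then
\begin{equation}\label{cross}
z=\frac{(a-\alpha)(b-\beta)}{4r\lambda},\qquad
1-z=\frac{(\beta-a)(b-\alpha)}{4r\lambda}.
\end{equation}
Thus $z>0$ if and only if $\alpha<a$ and $\beta<b$, and in that case $z<1$
if and only if $\beta>a$. When $z>0$ we have $0<\gamma<1$ and
$b-\alpha\ge2\max\{r,\lambda\}$, whence
\begin{equation}\label{geom}
|1-z|\ge\frac{|\beta-a|}{2\min\{r,\lambda\}},\qquad
\frac{\gamma^2}{z}\le\frac{2r}{b-\beta}.
\end{equation}
In the variables $(a,b)$ we have $D_+=2\pa_b$ and $2r=b-a$, so that
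\eqref{cross} gives
\begin{equation}\label{dz}
\pa_bz=\frac{\gamma(1-z)}{2r}.
\end{equation}

Let $\chi_+^\nu(\xi)=\xi_+^\nu/\Gamma(\nu+1)$, continued analytically in
$\nu$ as a distribution. Recall that $(\chi_+^\nu)'=\chi_+^{\nu-1}$, that
$\chi_+^{-1}$ is the Dirac measure, and that
$\chi_+^\nu*\chi_+^{\nu'}=\chi_+^{\nu+\nu'+1}$. The forward fundamental
solution of $\dal$ is given for $t>0$ by
\begin{equation}\label{fund}
\frac{1}{2\pi^p}\,\chi_+^{-p}(t^2-|x|^2)
\end{equation}
(see \cite[sections 3.2 and 6.2]{Hor}). We put $k=[n/2]-1$. Then $k-p=-1$
for odd $n$, and $k-p=-1/2$ for even $n$.

For $\theta\in S^{n-1}$ set $\xi(\theta)=(1-\omega\cdot\theta)/2$. Given
$g\in C^\infty(S^{n-1})$, let $M(\xi)$ be the mean of $g$ over the level
set $\xi(\theta)=\xi$, and define
$$
f(\xi)=\frac{\bigl(\xi(1-\xi)\bigr)^{p-1}}{\Gamma(p)}M(\xi)
\quad(0<\xi<1),\qquad R[g]=\chi_+^{-p}*f,
$$
where $f$ is extended by zero. The normalization is such that
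\begin{equation}\label{slice}
\int_{S^{n-1}}F(\xi(\theta))g(\theta)\,d\theta=(4\pi)^p\int_0^1F(\xi)f(\xi)\,d\xi .
\end{equation}
We write $\|g\|_{j,z}=\sup\{|g(\theta)|_{\Omega,j}\,;\,\xi(\theta)\le z\}$.
Let $\ell(z)$ be the characteristic function of $(0,1)$ for odd $n$, and
let $\ell(z)=\log(2+|1-z|^{-1})$ for even $n$.

\begin{lemma}\label{LemR}
The distribution $R=R[g]$ is a locally integrable function which vanishes
for $z<0$ and is $C^1$ on $(0,1)\cup(1,\infty)$. We have $R(+0)=g(\omega)$,
and for $z>0$ with $z\ne1$,
$$
|R(z)|\le C\ell(z)\|g\|_{k,z},\qquad
|(1-z)R'(z)|\le Cz^{-1/2}\|g\|_{k+1,z}.
$$
\end{lemma}

\begin{proof}
Write $\xi=\sin^2(\varphi/2)$. Then $M$ is the mean of
$g(\omega\cos\varphi+\eta\sin\varphi)$ over the unit vectors
$\eta\perp\omega$. On this function $\pa_\varphi$ acts as
$\sum_{i,j}\omega_i\eta_j\Omega_{ij}$, so
$|\pa_\varphi^jM|\le C\|g\|_{j,\xi}$. We have
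$\pa_\xi=(\xi(1-\xi))^{-1/2}\pa_\varphi$ and
$$
\pa_\xi\bigl\{(\xi(1-\xi))^qF\bigr\}
=(\xi(1-\xi))^{q-1}\Bigl(q\cos\varphi+\frac12\sin\varphi\,\pa_\varphi\Bigr)F .
$$
Applying this $k$ times, we get $f^{(k)}=(\xi(1-\xi))^{p-1-k}h$ on $(0,1)$,
where
\begin{equation}\label{h}
|h(\xi)|\le C\|g\|_{k,\xi},\qquad
|h'(\xi)|\le\frac{C\|g\|_{k+1,\xi}}{\sqrt{\xi(1-\xi)}},\qquad
h(0)=\frac{g(\omega)}{\Gamma(p-k)}.
\end{equation}
For $j<k$ the function $f^{(j)}$ vanishes at $0$ and $1$. Hence $f^{(k)}$
is also the distributional derivative on $\R$, and
$R=\chi_+^{k-p}*f^{(k)}$.

If $n$ is odd, then $R=h$ on $(0,1)$ and $R=0$ elsewhere, and the lemma
follows from \eqref{h}.

Let $n$ be even, and put $h_1(\xi)=(1-\xi)^{-1/2}h(\xi)$. Then
$$
\sqrt\pi\,R(z)=\int_0^1\frac{h_1(z\sigma)\,d\sigma}{\sqrt{\sigma(1-\sigma)}}
\quad(0<z<1),\qquad
\sqrt\pi\,R(z)=\int_0^1\frac{(z-\sigma)^{-1/2}h(\sigma)\,d\sigma}{\sqrt{\sigma(1-\sigma)}}
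\quad(z>1).
$$
The first formula gives $R(+0)=\sqrt\pi\,h(0)=g(\omega)$. By \eqref{h},
$$
|h_1'(\xi)|\le C\xi^{-1/2}(1-\xi)^{-3/2}\|g\|_{k+1,\xi}.
$$
Put $\ve=|1-z|$. Both $1-z\sigma$ (for $z<1$) and $z-\sigma$ (for $z>1$)
are at least $\max\{\ve,1-\sigma\}$. The two estimates now follow, after
differentiation under the integral sign for the second one, from
$$
\int_0^1\frac{\max\{\ve,1-\sigma\}^{-1/2}}{\sqrt{\sigma(1-\sigma)}}\,d\sigma
\le C\log\Bigl(2+\frac1\ve\Bigr),\quad
\int_0^1\frac{\max\{\ve,1-\sigma\}^{-3/2}}{\sqrt{\sigma(1-\sigma)}}\,d\sigma
\le\frac{C}{\ve\sqrt{1+\ve}} .
$$
This completes the proof.
\end{proof}

We set
$$
L[g]=\gamma(1-z)R[g]'(z)-pR[g](z),\qquad
K=\frac{\ell(z)}{\jb{z}^p\sqrt{(b-\beta)(b-\beta+r)}} .
$$
These quantities depend on $t$ and $\tau$ only through $t-\tau$. In the
next two lemmas we take $\tau=0$, so that $\beta=\lambda$. We write
$\lambda_0=\max\{0,-a\}$ and $\psi_\lambda(\theta)=\psi(\lambda\theta)$.

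\begin{lemma}\label{LemRep}
The function $v=U^*[0,\psi]$ satisfies
\begin{align}
r^pv(t,x)&=\frac12\int_{\lambda_0}^b\lambda^pR[\psi_\lambda](z)\,d\lambda,
\label{rep0}\\
r^pD_+v(t,x)&=b^p\psi(b\omega)
+\frac1{2r}\int_{\lambda_0}^b\lambda^pL[\psi_\lambda]\,d\lambda .
\label{rep1}
\end{align}
\end{lemma}

\begin{proof}
Let $f_\lambda$ be the function $f$ associated with $\psi_\lambda$. Since
\begin{equation}\label{dist}
t^2-|x-\lambda\theta|^2=4r\lambda\bigl(z-\xi(\theta)\bigr),
\end{equation}
we obtain from \eqref{fund} and \eqref{slice} that
\begin{align*}
v&=\frac1{2\pi^p}\Bigl(\frac1{2t}\pa_t\Bigr)^k
\int\chi_+^{k-p}(t^2-|x-y|^2)\psi(y)\,dy\\
&=\frac{4^p}2\Bigl(\frac1{2t}\pa_t\Bigr)^k\int_0^\infty
\lambda^{2p}(4r\lambda)^{k-p}(\chi_+^{k-p}*f_\lambda)(z)\,d\lambda .
\end{align*}
By the preceding proof, the derivatives of $\chi_+^{k-p}*f_\lambda$ of
order at most $k$ are functions of size $O(\ell(z))$. As
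$(2t)^{-1}\pa_tz=(4r\lambda)^{-1}$, we get \eqref{rep0} in the sense of
distributions in $t>0$. By \eqref{geom}, the integrand in \eqref{rep0} is
bounded by $C\log(2+|\lambda-a|^{-1})$, locally uniformly in $t$. It is
therefore uniformly integrable, and the integral is continuous in $t$.
Thus \eqref{rep0} holds pointwise.

Next fix $a$ and $\omega$, and let $b$ vary in $(|a|,\infty)$. Denote the
integrand in \eqref{rep0} by $F(\lambda,b)$. If $\lambda\ne a$, then $z$
never equals $1$. Hence $F(\lambda,\cdot)$ is $C^1$ for $b>\lambda$, and
\eqref{dz} gives
$$
\pa_bF=\frac{\lambda^p}{2r}\,\gamma(1-z)R[\psi_\lambda]'(z).
$$
By Lemma~\ref{LemR} and \eqref{geom}, this is $O((b-\lambda)^{-1/2})$,
locally uniformly in $b$. For $\lambda>|a|$ we also have
$F(\lambda,b)\to\lambda^p\psi(\lambda\omega)$ as $b\downarrow\lambda$.
Fubini's theorem now shows that, for $|a|<b_1<b_2$,
$$
\bigl[2r^pv\bigr]_{b=b_1}^{b=b_2}
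=\int_{b_1}^{b_2}\Bigl\{b^p\psi(b\omega)+\int_{\lambda_0}^b\pa_bF\,d\lambda\Bigr\}db .
$$
The expression in braces is continuous in $b$, again by uniform
integrability, so it equals $D_+(r^pv)$. Subtracting $pr^{p-1}v$ and using
\eqref{rep0}, we obtain \eqref{rep1}.
\end{proof}

\begin{lemma}\label{LemKer}
If $|y|^p|\psi(y)|_{\Omega,[n/2]}\le\Psi(|y|)$ on $\Lambda'(t,x)$ with a
continuous function $\Psi$, then $v=U^*[0,\psi]$ satisfies
$$
r^p|Tv(t,x)|\le C\Psi(b)+C\int_{\lambda_0}^bK\,\Psi(\lambda)\,d\lambda .
$$
\end{lemma}

\begin{proof}
The hypothesis is preserved when $\psi$ is multiplied by a radial cutoff
with values in $[0,1]$. Regard $z$ as a function of $\lambda$, with
$(t,r)$ frozen. If $a\le0$ then $z<1$ for all $\lambda$, while if $a>0$
then $z\to\infty$ as $\lambda\to0$. So it suffices to treat the two cases
in which $\psi$ is supported in $\{z\le3\}$ or in $\{z\ge2\}$, the latter
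set being understood to contain the origin.

For $0<z\le3$, \eqref{geom} gives $|\lambda-a|\le4r$, hence
$b-\lambda\le6r$. By Lemma~\ref{LemR} and \eqref{geom},
$$
\frac{\lambda^p}{r}\Bigl(|L[\psi_\lambda]|+|R[\Omega_{ij}\psi_\lambda](z)|\Bigr)
\le\frac{C\ell(z)\Psi(\lambda)}{\sqrt{r(b-\lambda)}}\le CK\Psi(\lambda).
$$
Here we used $k+1=[n/2]$, and the fact that $\xi(\theta)\le z$ means
$\lambda\theta\in\Lambda'(t,x)$ by \eqref{dist}. Since
$T_j=\omega_jD_++r^{-1}\sum_i\omega_i\Omega_{ij}$ and
$\Omega_{ij}v=U^*[0,\Omega_{ij}\psi]$, the first case follows from
Lemma~\ref{LemRep}.

In the second case, \eqref{dist} gives $t^2-|x-y|^2\ge2r\lambda z$ on the
support of $\psi$, which lies strictly inside the ball $\Lambda'(t,x)$.
Differentiating \eqref{fund}, we get
$$
T_jv(t,x)=\pi^{-p}\int(a\omega_j+y_j)\,\chi_+^{-p-1}(t^2-|x-y|^2)\,\psi(y)\,dy .
$$
This vanishes for odd $n$. For even $n$ it yields, by \eqref{cross},
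$$
r^p|Tv|\le C\int_{z\ge2}\frac{a+\lambda}{r\lambda z}\,z^{-p}\Psi\,d\lambda
=4C\int_{z\ge2}\frac{z^{-p}}{b-\lambda}\,\Psi\,d\lambda .
$$
Since $b-\lambda\ge2r$ for $z\ge2$, this is the required bound.
\end{proof}

We can now prove Theorem~\ref{ThmGen}~(i). We first note that the whole
theorem reduces to the case $r\ge1$. Indeed, let $0<r<1$, and put
$G^\flat(\tau,y)=G(\tau,y+x-\omega)$. The coefficients of $T_j$ are the
same at $x$ and at $\omega$, so
\begin{equation}\label{transl}
T_jU[G](t,x)=T_jU[G^\flat](t,\omega),
\end{equation}
and likewise for $D_+$. A translation of length at most $1$ changes
$|G|_s$, $\jb{y}$ and $W$ by bounded factors. In particular,
$\cN_s(t,x)\simeq\cN_s(t,\omega)$.

Let $r\ge1$, and assume $|y|^p|G|_{\Omega,[n/2]}\le W$ on $\Lambda(t,x)$.
Duhamel's principle and Lemma~\ref{LemKer} give
$$
r^p|TU[G](t,x)|\le CI+C\iint_{\cD}KW\,d\lambda\,d\tau .
$$
The kernel $K$ differs from $K_0=\jb{z}^{-p}(b-\beta+r)^{-1}$ by its
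singularities at $\beta=b$ and at $z=1$. We remove both with the help of
the dilation property in \eqref{adm}.

For $|a|\le\beta\le b$, let
\begin{equation}\label{defH}
H(\beta)=\int_0^{(a+\beta)/2}W(\tau,\beta-\tau)\,d\tau
=\beta\int_0^{(1+a/\beta)/2}W\bigl(\beta\sigma,\beta(1-\sigma)\bigr)\,d\sigma .
\end{equation}
This is the integral of $W$ over the slice $\tau+\lambda=\beta$ of $\cD$.
We have $H(b)=I$. Since $K_0\simeq1/r$ for $0<z<1$, we also have
$r^{-1}\int_{|a|}^bH\,d\beta\le CJ$. By \eqref{adm} and \eqref{defH},
$$
H(\beta)\le CH(\beta')\quad\text{if}\quad
\frac12\le\frac{\beta}{\beta'}\le2\ \text{ and }\ \frac a\beta\le\frac a{\beta'} .
$$
Suppose that $\beta\ge b-r/2$. If $a\le0$, we may take $\beta'=b$, and we
get $H(\beta)\le CI$. If $a>0$, we may take any $\beta'\in[b-r,b-r/2]$,
and averaging over $\beta'$ gives $H(\beta)\le CJ$. Moreover
$1-z\ge3/4$ by \eqref{geom}, so that
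\begin{equation}\label{nearb}
K\le C\bigl(r(b-\beta)\bigr)^{-1/2}\quad\text{on }\cD\cap\{\beta\ge b-r/2\}.
\end{equation}
The integral of $KW$ over this set is therefore at most $C(I+J)$.

On the rest of $\cD$ we have $K\le C\ell(z)K_0$, and it remains to prove
\begin{equation}\label{nolog}
\iint_{\cD}\ell(z)K_0W\,d\lambda\,d\tau\le CJ .
\end{equation}
This is trivial for odd $n$. It is also clear for $a\le0$, because then
$|1-z|\ge1/2$ by \eqref{geom}. Let $n$ be even and $a>0$. We use the
coordinates $(\tau,\lambda)=\beta(1-\nu,\nu)$ with $0<\nu<1$, in which
$d\lambda\,d\tau=\beta\,d\beta\,d\nu$. Fix $\nu$, and put
$d=\frac12\min\{r,\nu a\}$.

If $|\beta-a|\ge d$, then
$\min\{r,\lambda\}\le2d+|\beta-a|\le3|\beta-a|$, and $\ell(z)\le C$ by
\eqref{geom}. On the interval $|\beta-a|<d$ we have
$$
\frac a2<\beta<\frac{3a}2,\qquad \frac{3r}2<b-\beta<\frac{5r}2,\qquad
\alpha=\beta-2\nu\beta<a .
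$$
So this whole interval lies in $\cD$, and on it
$$
|1-z|=|\beta-a|\Bigl(\frac{b-\beta}{4r\lambda}+\frac1{2r}\Bigr)
\simeq\frac{|\beta-a|}{d}.
$$
Hence the mean of $\ell(z)$ over the interval is bounded. Also, by
\eqref{adm}, $\beta K_0W$ is comparable there to the constant
$ar^{-1}W(a(1-\nu),a\nu)$. Thus
$\int\ell(z)K_0W\beta\,d\beta\le C\int K_0W\beta\,d\beta$ along each ray,
and \eqref{nolog} follows. This proves (i), and with it the upper bound
in (ii).\qed

\section{Proof of Theorem \ref{ThmGen}: the Lower Bounds}\label{sec4}

By \eqref{transl} we may assume $r\ge1$. Let $s\ge[n/2]$. Extend $W$ to
$\R^2$ as an even function of each variable, and mollify it on the unit
scale. By \eqref{adm}, this gives a smooth $\widetilde W\simeq W$ whose
derivatives of each order are $O(W)$. Fix a smooth function
$0\le\vartheta\le1$ with $\vartheta(\lambda)=0$ for $\lambda\le1/4$ and
$\vartheta(\lambda)=1$ for $\lambda\ge1/2$. We use sources of the form
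$$
G(\tau,\lambda\theta)=\lambda^{-p}\vartheta(\lambda)
\widetilde W(\tau,\lambda)\,m(\tau,\lambda)\,g(\theta).
$$
Suppose that $g$ is bounded in $C^s(S^{n-1})$, and that $m$ is bounded in
$C^s$ for $0\le\tau\le t$ and $\lambda\ge1/4$, uniformly in $(t,x)$. Then
$\jb{y}^p|G|_s\le CW$ on $\Lambda(t,x)$, so $|D_+U[G](t,x)|\le C\cN_s(t,x)$.
By \eqref{rep1} and Duhamel's principle,
\begin{equation}\label{test}
r^pD_+U[G](t,x)=g(\omega)\int_0^t(\widetilde Wm)(\tau,b-\tau)\,d\tau
+\frac1{2r}\iint_{\cD}\vartheta\widetilde Wm\,L[g]\,d\lambda\,d\tau .
\end{equation}

First we bound $I$. Take $g=1$ and $m=\zeta_0((\beta-b)/\delta)$, where
$0<\delta\le1/2$ and $\zeta_0\in C_0^\infty((-1,1))$ with $\zeta_0(0)=1$.
The first term in \eqref{test} is at least $C^{-1}I$. On the support of
$m$ in $\cD$ we have $r^{-1}|L[1]|\le C(b-\beta)^{-1/2}$, by
Lemma~\ref{LemR} and \eqref{geom}, and $H(\beta)\le CI$, by \eqref{adm}.
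Hence the second term is at most $C\delta^{1/2}I$ in absolute value.
Fixing $\delta$ small, independently of $(t,x)$, we obtain
\begin{equation}\label{lowI}
I\le Cr^p\cN_s(t,x).
\end{equation}

Next we bound $J$. Choose smooth functions $\zeta_1,\zeta_2\ge0$ on $\R$
with $\zeta_1+\zeta_2=1$, $\zeta_1(z)=0$ for $z\ge3/4$, and $\zeta_2(z)=0$
for $z\le1/2$. The choice $m=\zeta_i(z)$ is allowed. Indeed, for
$1/2\le z\le3/4$ and $\lambda\ge1/4$ we have
$t-\tau\le r+\lambda\le Cr\lambda$, so the derivatives of $z$ in
$(\tau,\lambda)$ of each order are bounded there by \eqref{defz}.

We claim that there are fixed functions $M_1,M_2\in C^\infty([0,1])$ such
that, with $g_i(\theta)=M_i(\xi(\theta))$,
\begin{equation}\label{sign}
L[g_i]\text{ has constant sign and }|L[g_i]|\ge C^{-1}rK_0
\quad\text{on }\cD\cap\{\zeta_i(z)\ne0\}.
\end{equation}
Note that $rK_0\le1$ on $\cD$.

Take $M_1(\xi)=(1-\xi)^{1-p}$ for $\xi\le7/8$. Then $f=\chi_+^{p-1}$ on
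$(-\infty,7/8)$, and hence $R[g_1]=\chi_+^{-p}*\chi_+^{p-1}=1$ on
$(0,7/8)$. Thus $L[g_1]=-p$ for these $z$.

For odd $n$, take $M_2(\xi)=\xi^{1-p}$ for $\xi\ge1/4$. On $(1/4,1)$ we
then have $f=(1-\xi)^k/k!$ and $R[g_2]=(-1)^k$, so $L[g_2]=(-1)^{k+1}p$.

For even $n$, take $M_2\ge0$, not identically zero, and vanishing for
$\xi\ge1/4$. For $z\ge1/2$ we have
$R[g_2](z)=\Gamma(1-p)^{-1}\int(z-\xi)^{-p}f(\xi)\,d\xi$, and therefore
$$
L[g_2]=\frac{-p}{\Gamma(1-p)}\int_0^{1/4}
\frac{\gamma+(1-\gamma)z-\xi}{(z-\xi)^{p+1}}\,f(\xi)\,d\xi .
$$
The factor in front is nonzero because $p$ is not an integer. The number
$\gamma+(1-\gamma)z$ is at least $1/2$, and by \eqref{cross} it equals
$2rz/(b-\beta)$. So the numerator is at least $rz/(b-\beta)$, and
$|L[g_2]|\ge C^{-1}rz^{-p}(b-\beta)^{-1}$. This proves \eqref{sign}.

We insert $(m,g)=(\zeta_i(z),g_i)$ into \eqref{test}, where the first term
is $O(I)$. Adding the resulting inequalities for $i=1,2$ and using
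\eqref{lowI}, we get
$$
\iint_{\cD\cap\{\lambda\ge1/2\}}K_0W\,d\lambda\,d\tau
\le Cr^p\cN_s+CI\le Cr^p\cN_s .
$$
To treat $\lambda<1/2$, consider the shift
$(\tau,\lambda)\mapsto(\tau,\lambda+1/2)$. It maps
$\cD\cap\{\lambda<1/2\}$ into $\cD\cap\{\lambda\ge1/2\}$, because it
decreases $\alpha$, increases $\beta$, and $\beta+1/2<a+3/2<b$. If
$\tau<a$, then $z$ is a decreasing function of $\lambda$, while if
$\tau\ge a$, then $z<1$ for all $\lambda$. Hence $K_0W$ at a point is
bounded by a constant times its value at the shifted point. We conclude
that $J\le Cr^p\cN_s$. Together with \eqref{lowI}, this proves (ii).

Finally we prove (iii). Put $P=(t-\tau)^2-|x-y|^2$. Near the point
$(\tau,y)=(t/2,x+t\omega/2)$, which lies on $P=0$, we can use $(P,y)$ as
coordinates, and $t-\tau-\omega\cdot(x-y)$ is positive there. Take a
smooth $\eta(y)$ with integral $1$, supported close to $x+t\omega/2$.
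Take also $F\in C_0^\infty(\R)$ on which the distribution $\chi_+^{-p-1}$
has the value $1$. For large $q$ define
$$
G_q(\tau,y)=\frac{2(t-\tau)}{t-\tau-\omega\cdot(x-y)}\,\eta(y)F(qP)
$$
near that point, and $G_q=0$ elsewhere. This is a smooth function
supported in a fixed compact set, and $|G_q|_s=O(q^s)$. By \eqref{fund}
and the homogeneity of $\chi_+^{-p-1}$,
$$
D_+U[G_q](t,x)=\pi^{-p}\iint\bigl(t-\tau-\omega\cdot(x-y)\bigr)
\chi_+^{-p-1}(P)\,G_q\,dy\,d\tau=\pi^{-p}q^p .
$$
If $s\le[n/2]-1$, then $s<p$, and letting $q\to\infty$ gives
$\cN_s(t,x)=\infty$.\qed

\section{Proof of Corollary \ref{Cor} and Theorem \ref{Thm3D}}\label{sec5}

In this section $W=W_{\kappa,\mu}$ with $\mu>0$. Since
$w(\tau,\beta-\tau)^{-1-\mu}\le\sum_j\jb{(1+c_j)\tau-\beta}^{-1-\mu}$, we
have
\begin{equation}\label{line}
\int_0^\beta W(\tau,\beta-\tau)\,d\tau\le C\jb{\beta}^{-\kappa}.
\end{equation}
We also need the relation
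\begin{equation}\label{star}
\jb{b}^{-\kappa}+\frac1r\int_{|a|}^b\jb{\beta}^{-\kappa}d\beta
\simeq\frac{\Phi_{\kappa-1}(t,r)}{\jb{b}}\qquad(r\ge1).
\end{equation}
If $b\le4\jb{a}$, both sides are comparable to $\jb{b}^{-\kappa}$, because
$b-|a|\le2r$. If $b>4\jb{a}$, then $r\simeq b$, and the integral is
comparable to $\Phi_{\kappa-1}$, which dominates $\jb{b}^{1-\kappa}$. This
proves \eqref{star}.

We begin with Corollary~\ref{Cor}. For $r\le1$ we have
$\Theta_\kappa(t,r)\simeq\Theta_\kappa(t,1)$. Indeed, both first terms are
comparable to $\jb{t}^{-\kappa}$, and the integrals in the second terms
differ by $O(\jb{t}^{p-\kappa})$. So we may assume $r\ge1$.

By \eqref{line} and \eqref{star}, both $I$ and the part of $J$ with $z<1$
are bounded by $C\jb{b}^{-1}\Phi_{\kappa-1}$. There remains the part with
$0<\beta<a$, which occurs only for even $n$. On this part \eqref{geom} and
\eqref{cross} give
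$$
z\ge\frac{b-\beta}{2r}\qquad\text{and}\qquad
z\ge\frac{(a-\beta)(b-\beta)}{4r\beta}.
$$
By the first inequality and \eqref{line}, the range $a/2<\beta<a$
contributes at most
$$
C\jb{a}^{-\kappa}\int_{a/2}^a\frac{r^p\,d\beta}{(b-\beta)^{p+1}}
\le C\jb{a}^{-\kappa}\min\Bigl\{1,\frac ar\Bigr\}
\le C\frac{\jb{a}^{1-\kappa}}{b}\le C\frac{\Phi_{\kappa-1}}{\jb{b}} .
$$
By the second one, for $\beta<a/2$ we have
$$
K_0\le\frac Cb\Bigl(\frac{r\beta}{ab}\Bigr)^p
\le\frac{Cr^p\jb{\beta}^p}{b^{p+1}\jb{a}^p}.
$$
In view of \eqref{line}, this range contributes at most $Cr^p$ times the
second term of $\Theta_\kappa$. Hence $E[W]\le C\Theta_\kappa$.

Now suppose that some $c_j$ equals $1$ and that $1\le r\le t$. Then $a\ge0$
and $b\ge a+2$. On the strip $-1<\alpha<0$ we have
$W\simeq\jb{\beta}^{-\kappa}$. Restricting the integrals to the part of
this strip where $\beta\ge1$, we find
$$
I\ge C^{-1}\jb{b}^{-\kappa},\qquad
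J\ge\frac1{Cr}\int_{\max\{a,1\}}^b\jb{\beta}^{-\kappa}d\beta
\ge\frac1{Cr}\int_a^b\jb{\beta}^{-\kappa}d\beta .
$$
By \eqref{star}, the first term of $\Theta_\kappa$ is at most $CE[W]$. If
$a\le2$, the second term is dominated by the first. If $a>2$ and $n$ is
even, then on the part of the strip where $1<\beta<a$ we have
$1<z\le ab/(r\beta)$. Therefore
$$
J\ge\frac{r^p}{Cb^{p+1}a^p}\int_1^a\beta^{p-\kappa}d\beta ,
$$
which bounds the second term. This proves Corollary~\ref{Cor}.

We turn to Theorem~\ref{Thm3D}, where $n=3$, $p=1$ and $k=0$. For $r\ge1$,
\eqref{main-i} follows from the last sentence of Theorem~\ref{ThmGen}~(i)
and Corollary~\ref{Cor}. The case $r<1$ needs a separate argument, because
$A_{\kappa,\mu,1}$ carries the factor $|y|$ and not $\jb{y}$. Assume
$A_{\kappa,\mu,1}[G](t,x)\le1$. We have $\pa_jU[G]=U[\pa_jG]$ for $j\ge1$,
and $\pa_tU[G]=U[\pa_tG]+U^*[0,G(0,\cdot)]$. Hence \eqref{rep0},
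Lemma~\ref{LemR} and \eqref{line} give
$$
|\pa U[G](t,x)|\le\frac Cr\int_{|a|}^b\bigl(H(\beta)+W(0,\beta)\bigr)d\beta
\le C\jb{t}^{-\kappa}.
$$
This is \eqref{main-i} for $r<1$.

For the statements on $U^*[\phi,\psi]$ we may assume $r\ge1$, by
translating the data as in \eqref{transl}. Let
$B_{\kappa+1,1}[\phi,\psi](t,x)\le1$. Lemma~\ref{LemKer} with
$\Psi(\lambda)=\jb{\lambda}^{-\kappa}$ yields
$$
r|TU^*[0,\psi](t,x)|\le C\jb{b}^{-\kappa}
+C\int_{|a|}^b\frac{\jb{\lambda}^{-\kappa}}{\sqrt{r(b-\lambda)}}\,d\lambda .
$$
Splitting the integral at $\lambda=b-r/2$, we see that the right-hand side
is bounded by a multiple of \eqref{star}. Next,
$U^*[\phi,0]=\pa_tv$ with $v=U^*[0,\phi]$. Using $\pa_t^2v=\Delta v$, one
checks that
$$
T_j\pa_tv=\sum_{i=1}^3
\bigl\{\omega_jT_i\pa_iv+\omega_i(T_i\pa_jv-T_j\pa_iv)\bigr\}.
$$
Since $\pa_iv=U^*[0,\pa_i\phi]$, the bound just obtained applies to every
term on the right. This proves \eqref{main-ii}.

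The assertions of (iii) about \eqref{main-i} follow from
Theorem~\ref{ThmGen}~(ii), (iii) and Corollary~\ref{Cor}, because
$|y|\le\jb{y}$. For \eqref{main-ii}, take $\phi=0$ and
$\psi(y)=\lambda^{-1}\vartheta(\lambda)\jb{\lambda}^{-\kappa}m(\lambda)$,
where $\lambda=|y|$. Then \eqref{rep1} reads
$$
rD_+U^*[0,\psi](t,x)=\jb{b}^{-\kappa}m(b)
-\frac1{2r}\int_{|a|}^b\vartheta(\lambda)m(\lambda)\jb{\lambda}^{-\kappa}d\lambda .
$$
We use the two choices $m=\zeta_0((\lambda-b)/\delta)$, with a small fixed
$\delta$, and $m=1$. In both cases $B_{\kappa+1,1}[0,\psi]\le C$. With the
first choice the right-hand side is at least $\jb{b}^{-\kappa}/2$. With
the second, the last term is comparable to
$r^{-1}\int_{|a|}^b\jb{\lambda}^{-\kappa}d\lambda$, because
$b-|a|=2\min\{t,r\}\ge2$. Hence, for at least one of the two choices,
$r|D_+U^*[0,\psi](t,x)|$ is bounded below by a positive multiple of
\eqref{star}. The proof of Theorem~\ref{Thm3D} is complete.\qed

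\end{document}
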